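\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\len}{\operatorname{len}}

\begin{document}

\title[Character zeros on permutations of small support]{Core partitions and zeros of characters on permutations of small support}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An element of a finite group is non-vanishing if no irreducible character is zero on it. We show that for large $n$, the identity is the only non-vanishing element of $S_n$ or $A_n$ that moves at most $c\log n/\log\log n$ points. In particular, every fixed permutation other than the identity is a zero of an irreducible character of $S_n$ for all large $n$. It follows that for almost all $n$, neither group has a nontrivial non-vanishing element of odd order. The proof treats the vanishing of a character as a Diophantine equation. Cores solve this equation modulo prime powers, and moves on the abacus turn these solutions into a partition of $n$.
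\end{abstract}

\maketitle

\section{Introduction}

Burnside showed that every nonlinear row of a character table contains a zero. The corresponding statement for columns is false. Following Isaacs, Navarro and Wolf \cite{INW}, an element of a finite group is called \emph{non-vanishing} if its column contains no zero, and \emph{vanishing} otherwise. By \cite{DNPST}, a non-vanishing element of order prime to $6$ lies in the Fitting subgroup. The primes $2$ and $3$ behave differently, in part because alternating groups usually have no blocks of defect zero at these primes. It is an open problem to determine the non-vanishing elements of the symmetric group $S_n$ and the alternating group $A_n$.

The known restrictions come from core partitions. The theorem of Granville and Ono \cite{GO} implies that a non-vanishing element of $S_n$ has cycle type $(3^a,2^b,1^{n-3a-2b})$, and the $2$-cores and $3$-cores of size close to $n$ bound $a$ and $b$ from above. See Morotti and Tong-Viet \cite{MT}, which is the closest earlier work that we know. These arguments say least about the classes nearest the identity. For fixed $a$ and $b$ with $b$ even, they give a zero only when $n$ is within a bounded distance of the size of a $2$-core or a $3$-core. Such $n$ have density zero.

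In this paper we solve the problem for permutations of small support. We prove that there is a constant $c>0$ such that, for all sufficiently large $n$, every non-identity element of $S_n$ or $A_n$ moving at most $c\log n/\log\log n$ points is vanishing (Theorem~\ref{t:main}). We deduce that for a set of integers $n$ of density one, the identity is the only non-vanishing element of odd order in $S_n$ or $A_n$ (Theorem~\ref{t:odd}). We do not obtain a full classification; Remark~\ref{r:limits} describes what remains.

\subsection{Organization}

In Section~\ref{s:defs} we fix notation and review the zeros that come from cores. In Section~\ref{s:poly}, we write a normalized character as a polynomial in the moments of the contents of a partition. In Section~\ref{s:local}, we use the lattice description of cores to solve the resulting equation modulo prime powers. In Section~\ref{s:switch}, we show that the moments can be adjusted independently by moving beads. Section~\ref{s:main} combines these results to construct a zero, and Section~\ref{s:odd} treats elements of odd order.

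\section{Definitions, Notation and a Review of Cores}\label{s:defs}

\subsection{Preliminaries}

For a partition $\lambda$, we write $|\lambda|$ for its size, $\len(\lambda)$ for its number of parts, and $\chi^\lambda$ for the corresponding irreducible character. We put $k(\lambda)=|\lambda|-\len(\lambda)$. The box in row $i$ and column $j$ has \emph{content} $j-i$. Falling and rising factorials are written $x^{\underline{r}}$ and $x^{\overline{r}}$. For a polynomial $F$, we let $\|F\|$ be the sum of the absolute values of its coefficients. The letter $C$ denotes an absolute constant, which may change from one occurrence to the next.

\begin{definition}
For $j\ge 0$, the $j^{\textrm{th}}$ \emph{moment} of $\lambda$ is
\[ M_j(\lambda)=\sum \binom{c}{j}, \]
where $c$ runs over the contents of the boxes of $\lambda$.
\end{definition}

The moments are integers and $M_0(\lambda)=|\lambda|$. They are algebraically independent functions of $\lambda$. Indeed, on partitions with $d$ rows, $M_j$ differs by a constant from $\sum_i\binom{\lambda_i-i+1}{j+1}$, and these polynomials are independent for $j<d$. We will use that $|\binom cj|\le |c|^j$ for every integer $c$.

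\begin{definition}
Let $\rho$ be a partition of $s$ and $\lambda$ a partition of $n$. The \emph{normalized character} is
\[ \Sigma_\rho(\lambda)=n^{\underline{s}}\;\frac{\chi^\lambda(\rho\cup 1^{n-s})}{\chi^\lambda(1)} \]
if $n\ge s$, and $\Sigma_\rho(\lambda)=0$ otherwise.
\end{definition}

\subsection{Abaci and cores}

The \emph{abacus} of $\lambda$ has a \emph{bead} at each of the positions $\lambda_i-i$, for $i\ge1$. Moving a bead from position $c-1$ to an empty position $c$ adds a box of content $c$. For $t\ge2$, the residue classes modulo $t$ are the \emph{runners}. The \emph{$t$-weight} of $\lambda$ is the number of times that a bead can be moved back one place along its runner, and $\lambda$ is a \emph{$t$-core} if its $t$-weight is zero. Adding $tw$ boxes to the first row of a $t$-core gives a partition of $t$-weight $w$. See \cite[Section 2.7]{JK}.

A $t$-core is determined by the level of the last bead on each runner. This identifies the $t$-cores with the points of a lattice.

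\begin{theorem}\cite{GKS}\label{t:gks}
The $t$-cores are in bijection with the vectors $(n_0,\ldots,n_{t-1})\in\Z^t$ of sum zero, and the core corresponding to such a vector has size $\frac t2\sum n_i^2+\sum in_i$.
\end{theorem}

\begin{example}\label{e:sizes}
The sizes of the $2$-cores are the integers $m=2y^2+y$, for which $8m+1=(4y+1)^2$. The sizes of the $3$-cores are the integers $m=3(y^2+yz+z^2)+y+2z$, for which
\[ 3m+1=u^2+uv+v^2,\qquad u=3y,\quad v=3z+1. \]
\end{example}

\subsection{Zeros that come from cores}

The following facts are well known.

\begin{lemma}\label{l:known}
Let $n\ge3$ and $\sigma\in S_n$.
\begin{enumerate}
\item If the number of $t$-cycles of $\sigma$ exceeds the $t$-weight of $\lambda$, then $\chi^\lambda(\sigma)=0$.
\item If $\sigma$ is an odd permutation or has a cycle of length at least $4$, then $\sigma$ is vanishing in $S_n$.
\item If $\sigma\in A_n$ is vanishing in $S_n$, then it is vanishing in $A_n$.
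\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from the Murnaghan--Nakayama rule. For (2), there is a self-conjugate partition of $n$, and its character is zero on odd permutations. Also, there is a $t$-core of size $n$ for every $t\ge4$ by \cite[Theorem 1]{GO}.

For (3), suppose $\chi^\lambda(\sigma)=0$. If $\lambda$ is not self-conjugate, then $\chi^\lambda$ is irreducible on $A_n$. Otherwise its two constituents equal $\chi^\lambda/2$ except on one cycle type, where $\chi^\lambda=\pm1$ \cite[Section 2.5]{JK}.
\end{proof}

\section{Normalized characters are polynomials in the moments}\label{s:poly}

That $\Sigma_\rho$ is a polynomial in the moments is known; see \cite{CGS,IO}. We need its degree, its denominators, the size of its coefficients, and one coefficient exactly. We include proofs in order to have bounds that are uniform in $\rho$.

Let $x_0,x_1,\ldots$ be variables, and give $x_j$ \emph{degree} $j+2$. We write $F_\rho$ for the polynomial with
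\[ \Sigma_\rho(\lambda)=F_\rho(M_0(\lambda),M_1(\lambda),\ldots)\quad\text{for all }\lambda. \]

\subsection{A single cycle}

\begin{lemma}\label{l:cycle}
For $r\ge1$, the polynomial $F_r$ has degree at most $r+1$, and $F_r-r!\,x_{r-1}$ involves only $x_0,\ldots,x_{r-2}$. Moreover, $r(r+1)!\,F_r$ has integer coefficients and $\|F_r\|\le(2r)^{Cr}$.
\end{lemma}

\begin{proof}
Let $d\ge\len(\lambda)$ and $\phi(y)=\prod_{i=1}^d(y-\lambda_i+i)$. By a formula of Frobenius \cite[I.7, Example 7]{Mac}, $-r\Sigma_r(\lambda)$ is the coefficient of $y^{-1}$ in the expansion at infinity of $(y+d)^{\underline r}\phi(y-r)/\phi(y)$. Building $\lambda$ one box at a time, we see that this function equals
\[ y^{\underline r}\prod_c\frac{(y-c-r)(y-c+1)}{(y-c-r+1)(y-c)}=y^{\underline r}\exp\Big(-\sum_{i\ge2}\frac{U_i}{i}\,y^{-i}\Big), \]
where $c$ runs over the contents and
\[ U_i=\sum_c\big((c+r)^i-(c+r-1)^i-c^i+(c-1)^i\big). \]
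The summand is an integer polynomial in $c$ with leading term $ri(i-1)c^{i-2}$. Hence $U_i$ is an integer combination of $M_0,\ldots,M_{i-2}$. Its coefficients are finite differences of the summand at $0$, so $\|U_i\|\le(Cr)^i$ for $i\le r+1$.

The coefficient of $y^{-i}$ in the exponential is $1/i!$ times a signed sum of at most $i!$ products $U_{i_1}U_{i_2}\cdots$ with $i_1+i_2+\cdots=i$. Only $i\le r+1$ contributes to $F_r$. This gives the degree, the denominator and the bound. The variable $x_{r-1}$ comes only from $U_{r+1}/(r(r+1))$, where its coefficient is $r!$.
\end{proof}

\subsection{Several cycles}

Let $\rho=(\rho_1,\ldots,\rho_m)$ be a partition of $s$. For $I\subseteq[m]=\{1,\ldots,m\}$, let $\rho_I$ consist of the parts indexed by $I$. Fix $\pi\in S_s$ of type $\rho$. Then $\Sigma_\rho(\lambda)$ is the scalar by which $\sum_f f\pi f^{-1}$ acts on the representation indexed by $\lambda$, where $f$ runs over the injections $[s]\to[n]$.

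Following Ivanov and Kerov \cite{IK}, we multiply this sum by the corresponding sum for an $r$-cycle and record where the two injections overlap. An overlap is a partial matching between $[s]$ and $[r]$. Let $I$ index the cycles of $\pi$ that contain a matched point. After identifying matched points, let $\tau$ be the cycle type of the product on the union of these cycles and the $r$-cycle. Let $\mathcal T_I$ be the multiset of types $\tau$ obtained for a given $I$. It depends only on $\rho_I$ and $r$, and $\mathcal T_\emptyset=\{(r)\}$. We obtain
\begin{equation}\label{e:product}
\Sigma_\rho\Sigma_r=\sum_{I\subseteq[m]}\ \sum_{\tau\in\mathcal T_I}\Sigma_{\tau\cup\rho_{[m]\setminus I}}.
\end{equation}
If the matching has $j$ pairs, then $|\tau|=|\rho_I|+r-j$ and $j\ge|I|$. Therefore
\begin{equation}\label{e:length}
k(\tau)\le|\tau|-1\le k(\rho_I)+r-1.
\end{equation}
Equality holds throughout exactly when $j=|I|$, in which case $\tau$ has one part. The two permutations generate a transitive group on the $|\tau|$ points, so the Riemann--Hurwitz inequality gives $k(\rho_I)+(r-1)+k(\tau)\ge2(|\tau|-1)$. Equivalently,
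\begin{equation}\label{e:genus}
k(\tau)+2\len(\tau)\le k(\rho_I)+r+1.
\end{equation}

\begin{proposition}\label{p:poly}
Let $\rho$ be a partition of $s$ with $m\ge1$ parts, and let $k=k(\rho)$. Then $F_\rho$ involves only $x_0,\ldots,x_k$, the polynomial $s!\,(2s)!\,F_\rho$ has integer coefficients, and $\|F_\rho\|\le(2s)^{Cs}$. If all parts of $\rho$ are at least $2$, then $\partial F_\rho/\partial x_k$ is the constant
\[ \Gamma_\rho=(-1)^{m-1}(s-1)!\,\rho_1\cdots\rho_m. \]
\end{proposition}

\begin{proof}
The term $I=\emptyset$ of \eqref{e:product} is $\Sigma_{\rho\cup(r)}$, and the other terms are indexed by smaller partitions. By induction and \eqref{e:length}, $\Sigma_\rho$ is an integer combination of products $\prod\Sigma_{r_i}$ with $\sum r_i\le s$ and $\sum(r_i-1)\le k$. For partitions of size at most $S$ there are at most $S^{2j}$ matchings with $j$ pairs. Since $\frac13+\sum_{j\ge1}3^{-j}<1$, the same induction bounds the sum of the absolute values of the coefficients by $(3S^2)^{|\rho|}$. Taking $S=s$ and applying Lemma~\ref{l:cycle} gives the first three claims.

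We prove the formula for $\Gamma_\rho$ by induction on $m$. The case $m=1$ is in Lemma~\ref{l:cycle}. Let $r\ge2$ and $K=k+r-1$, and differentiate \eqref{e:product} with respect to $x_K$. The left side gives $0$. On the right, only the cases of equality in \eqref{e:length} contribute. For each $I$ there are $r^{\underline{|I|}}\prod_{i\in I}\rho_i$ of these, and they have $\tau=(r+k(\rho_I))$. The resulting relation determines $\Gamma_{\rho\cup(r)}$ from the values for partitions with fewer parts. Substituting the claimed formula and summing over $|I|=j$, it suffices to check that
\[ \sum_{j=0}^m(-1)^j\,r^{\underline j}\,(K+m-j)!\left(r\binom mj+k\binom{m-1}{j-1}\right)=0. \]
By the binomial theorem for rising factorials, the first binomial coefficient contributes $r\,K!\,k^{\overline m}$ and the second contributes $-kr\,K!\,(k+1)^{\overline{m-1}}$. These cancel.
\end{proof}

\begin{example}\label{e:small}
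We have $F_2=2x_1$, and
\[ F_3=6x_2+3x_1-3\binom{x_0}2,\qquad F_{(2,2)}=4\big(x_1^2-3x_1+x_0(x_0-1)-6x_2\big). \]
Thus $\chi^\lambda$ is zero on a $3$-cycle exactly when the squares of the contents sum to $\binom n2$. For partitions of $7$ this sum takes the values $11, 16, 19, 28, 31, 35, 56, 91$. None of these is $21$, so a $3$-cycle is non-vanishing in $S_7$.
\end{example}

\subsection{Cumulants}

Define polynomials $\kappa_\rho$ recursively by
\begin{equation}\label{e:cumulant}
F_\rho=\sum_{P}\prod_{B\in P}\kappa_{\rho_B},
\end{equation}
where $P$ runs over the set partitions of $[m]$. By M\"obius inversion,
\[ \kappa_\rho=\sum_P(-1)^{|P|-1}(|P|-1)!\prod_{B\in P}F_{\rho_B}. \]
Hence $\|\kappa_\rho\|\le(2s)^{Cs}$. If all parts of $\rho$ are at least $2$, then $\partial\kappa_\rho/\partial x_{k(\rho)}=\Gamma_\rho$. The next statement is a form of the approximate factorization property of \'Sniady \cite{Sn}.

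\begin{proposition}\label{p:degree}
The degree of $\kappa_\rho$ is at most $k(\rho)+2$.
\end{proposition}

\begin{proof}
For one part this is Lemma~\ref{l:cycle}. We treat $\rho\cup(r)$, with $\rho$ nonempty, by induction on its size. Expand each term on the right of \eqref{e:product} using \eqref{e:cumulant}, and collect the blocks that contain no part of $\tau$. This gives
\[ F_\rho F_r=\sum_{A\subseteq[m]}E_A\,F_{\rho_{[m]\setminus A}},\qquad E_A=\sum_{I\subseteq A}\ \sum_{\tau\in\mathcal T_I}\ \sum_{P}\prod_{B\in P}\kappa_B. \]
Here $P$ runs over the set partitions of the parts of $\tau\cup\rho_{A\setminus I}$ in which every block contains a part of $\tau$. We have $E_\emptyset=F_r$, and $E_A$ depends only on $\rho_A$ and $r$. Applying the identity to $\rho_A$, induction on $|A|$ shows that $E_A=0$ for $A\ne\emptyset$.

The term $I=\emptyset$ of $E_{[m]}$ is $\kappa_{\rho\cup(r)}$. Every other term is a product of at most $\len(\tau)$ cumulants of smaller partitions. Its degree is at most $k(\tau)+k(\rho_{[m]\setminus I})+2\len(\tau)$, which is at most $k(\rho)+r+1$ by \eqref{e:genus}.
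\end{proof}

\section{Cores solve the equation modulo prime powers}\label{s:local}

From now on, let $\rho=(3^a,2^b)$ be nonempty with $b$ even. We write
\[ s=3a+2b,\qquad k=2a+b,\qquad F=F_\rho,\qquad \Gamma=\Gamma_\rho. \]
The equation $F=0$ is linear in $x_k$. In order to solve for $x_k$ in integers, we must first make $F$ divisible by $\Gamma$. There may be no useful core of size close to $n$, but here it is enough to have one whose size is close to $n$ modulo a prime power.

\subsection{One prime at a time}

\begin{lemma}\label{l:cores}
Let $\ell$ be a prime, $\nu\ge1$ and $m\in\Z$.
\begin{enumerate}
\item If $\ell=2$ or $8m+1$ is a nonzero square modulo $\ell$, then some $2$-core has size congruent to $m$ modulo $\ell^\nu$.
\item If $\ell\nmid 3m+1$, then some $3$-core has size congruent to $m$ modulo $\ell^\nu$.
\end{enumerate}
\end{lemma}

\begin{proof}
We apply Hensel's lemma to the polynomials in Example~\ref{e:sizes}. The size of a $t$-core is a nonzero linear form modulo $t$, which handles $\ell=2$ in (1) and $\ell=3$ in (2). The rest of (1) follows from $8m+1=(4y+1)^2$. For $\ell\ne3$, the form $u^2+uv+v^2$ represents every nonzero residue modulo $\ell$, and its gradient is zero only at the origin. The substitution $u=3y$, $v=3z+1$ is invertible modulo $\ell^\nu$, so (2) follows.
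\end{proof}

\begin{proposition}\label{p:local}
Let $\ell$ be a prime dividing $\Gamma$, and let $n,\nu\ge1$. There is $\beta=(\beta_0,\ldots,\beta_k)\in\Z^{k+1}$ with $F(\beta)=0$ and $\beta_0\equiv n\pmod{\ell^\nu}$.
\end{proposition}

\begin{proof}
For $\rho=(3)$ and $\rho=(2,2)$ we use Example~\ref{e:small}, with $\beta_0=n$. In the first case, take $\beta_1=\binom n2$ and $\beta_2=0$. In the second, take $\beta_1=1$ if $n\equiv2\pmod3$ and $\beta_1=0$ otherwise. Then $6$ divides $\beta_1^2-3\beta_1+n(n-1)$, and we can solve for $\beta_2$.

In the other cases, $\beta$ will be the moment vector of a partition. By Lemma~\ref{l:known}(1), it suffices to find a $3$-core of size congruent to $n-3j$ for some $0\le j<a$, or a $2$-core of size congruent to $n-2j$ for some $0\le j<b$.

Suppose $a\ge2$. No prime divides both $3n+1$ and $3(n-3)+1$, so Lemma~\ref{l:cores}(2) applies with $j=0$ or $j=1$.

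Suppose $\rho=(3,2,2)$, so that $\ell\le5$. If $\ell=2$ or $\ell\nmid3n+1$, then Lemma~\ref{l:cores} applies with $j=0$. Otherwise $\ell=5$ and $n\equiv3\pmod5$. Then $8(n-2)+1\equiv4$, and Lemma~\ref{l:cores}(1) applies with $j=1$.

Finally, suppose $a\le1$ and $b\ge4$. We may assume that $\ell$ is odd. Since $\ell\le s-1\le2b+2$, we have $b\ge\max(4,(\ell-1)/2)$. Modulo $\ell$, the numbers $8(n-2j)+1$ for $0\le j<b$ are $16$ times $b$ consecutive residues. It is therefore enough to show that any $b$ consecutive residues include a nonzero square. Let $r=\lfloor\sqrt\ell\rfloor$. The integers $1,4,\ldots,r^2,\ell+1$ are nonzero squares modulo $\ell$ and span a full period. For $\ell=3,5,7,11,13,17,19$, the largest difference between consecutive terms is $3,3,4,5,5,7,7$ respectively. For $\ell\ge23$ it is at most $2r+1\le(\ell-1)/2$. In each case it is at most $b$.
\end{proof}

\subsection{All primes together}

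\begin{corollary}\label{c:congruence}
Let $Q=s!\,(2s)!\,|\Gamma|$. For each $n$ there are integers $\beta_1^*,\ldots,\beta_k^*$ with the following property. If $\lambda$ is a partition of $n$ and $M_j(\lambda)\equiv\beta_j^*\pmod Q$ for $1\le j\le k$, then $\Gamma$ divides $\Sigma_\rho(\lambda)$.
\end{corollary}

\begin{proof}
For each prime $\ell$ dividing $\Gamma$, let $\ell^\nu$ be the exact power of $\ell$ in $Q$, and take $\beta$ from Proposition~\ref{p:local}. Choose $\beta_j^*\equiv\beta_j\pmod{\ell^\nu}$ for all such $\ell$ simultaneously. By Proposition~\ref{p:poly}, $\ell^\nu$ divides $s!\,(2s)!\,\Sigma_\rho(\lambda)$. Moreover, $\Sigma_\rho(\lambda)$ is an integer, being a rational eigenvalue of an element of $\Z S_n$. The result follows.
\end{proof}

\section{Moving beads to prescribe the moments}\label{s:switch}

\subsection{Switches}

We use Prouhet's construction for equal sums of powers (see \cite{Wr}) to change one moment while preserving the lower ones.

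Let $p\in\{3,5\}$ and $j\ge1$. Choose \emph{steps} $u_i=2^{g_i}p^i$ for $1\le i\le j$, where $g_i\ge0$, together with a positive integer $o$ and a sign $\pm$. To each $I\subseteq[j]$ we associate the position $c_I=o+\sum_{i\in I}u_i$ and the sign $\pm(-1)^{j-|I|}$. The steps have distinct positive $p$-adic valuations, so any two of these positions differ by at least $3$.

\begin{definition}
The corresponding \emph{switch} of \emph{order} $j$ has a bead at $c_I-1$ when the sign of $I$ is positive, and a bead at $c_I$ when it is negative. \emph{Throwing} the switch moves each bead to the other position of the pair $\{c_I-1,c_I\}$. The \emph{amount} of the switch is $u_1\cdots u_j$.
\end{definition}

Throwing the switch changes $M_i$ by an iterated finite difference of $\binom{c}{i}$. This change is zero for $i<j$, and for $i\ge j$ it equals
\begin{equation}\label{e:effect}
\pm\sum_{0\le e_1<u_1}\cdots\sum_{0\le e_j<u_j}\binom{o+e_1+\cdots+e_j}{i-j}.
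\end{equation}
In particular, the size of the partition is preserved, and $M_j$ changes by $\pm$ the amount.

\begin{example}
For steps $3$ and $9$ and positive sign, throwing the switch adds boxes of contents $o$ and $o+12$, and removes boxes of contents $o+3$ and $o+9$. This preserves $M_0$ and $M_1$ and increases $M_2$ by $27$.
\end{example}

\subsection{A configuration that realizes every small change}

\begin{proposition}\label{p:switch}
Let $k\ge1$, let $N\ge15^k$, and let $D\ge N$ be an integer. Put $K=8k^2\log_2D$ and $T=(K+1)(k+1)D$, and suppose that $6N(4T/D)^k\le D$. Then there is a set $S$ of at most $2^kK$ integers in $[D,T]$ with the following property.

Suppose that the beads of $\lambda$ in $[D,T]$ are exactly those at the positions in $S$. Then for all integers $\delta_1,\ldots,\delta_k$ with $|\delta_j|\le N^j$, there is a partition $\mu$ with $|\mu|=|\lambda|$ and $M_j(\mu)=M_j(\lambda)+\delta_j$ for $1\le j\le k$.
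\end{proposition}

\begin{proof}
Fix $j\le k$ and $p\in\{3,5\}$, and put $J=j(j+1)/2$. Using steps at most $D$, we can obtain the amounts $2^gp^J$ for $g=0,1,\ldots,G$. Here $G\le j\log_2D$, and $2^Gp^J>(D/2)^j$ because each step can be taken larger than $D/2$. Take one switch for each choice of $j$, $p$, $g$ and sign. There are at most $K$ of them. Place the $w^{\textrm{th}}$ switch at $o=w(k+1)D$. The switches then occupy disjoint intervals in $[D,T]$ and can be thrown independently. Let $S$ be the set of positions of their beads.

We correct $M_1,\ldots,M_k$ in order, using the switches of order $j$ at stage $j$. Let $R$ be the change in $M_j$ that is still required at this stage. Write $R=X3^J+Y5^J$ with integers $X$ and $0\le Y<3^J$, and put $A_j=|X|3^J+Y5^J$. If $A_j\le(D/2)^j$, then the binary expansions of $|X|$ and $Y$ select switches of total amount $A_j$ that change $M_j$ by $R$.

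It remains to check this inequality. We have $A_j\le|R|+2\cdot15^J$ and $15^J\le N^j$. Using \eqref{e:effect} for the earlier stages, we get
\[ A_j\le3N^j+\sum_{i<j}A_iT^{j-i}. \]
Since $N\le T$, induction gives $A_j\le3N(2T)^{j-1}$. This is at most $(D/2)^j$ by hypothesis.
\end{proof}

\section{Permutations of small support are vanishing}\label{s:main}

\subsection{The statement}

\begin{theorem}\label{t:main}
There are absolute constants $c>0$ and $n_0$ with the following property. Let $n\ge n_0$, and let $\sigma\ne1$ be an element of $S_n$ that moves at most $c\log n/\log\log n$ points. Then $\sigma$ is vanishing in $S_n$. If $\sigma$ is even, then it is also vanishing in $A_n$.
\end{theorem}

By Lemma~\ref{l:known}, we may assume that $\sigma$ has type $\rho\cup1^{n-s}$, with $\rho$ as in Section~\ref{s:local}. We must find a partition of $n$ on which $\Sigma_\rho$ is zero. Put
\[ L=n^{2/3},\qquad (t,v)=\begin{cases}(3,\,9L^5)&\text{if }a>0,\\(2,\,6L^3)&\text{if }a=0.\end{cases} \]
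Thus $t$ is the largest part of $\rho$. Let $\alpha$ be its multiplicity.

We write $X\lesssim Y$, or $X=O^*(Y)$, if $|X|\le(\log n)^{Cs}Y$ for an absolute constant $C$. We write $X\approx Y$ if $X\lesssim Y$ and $Y\lesssim|X|$. For example, $(2s)^{Cs}\lesssim1$ and $Q\lesssim1$. Only a bounded number of such constants $C$ occur below, and $(\log n)^{Cs}\le n^{Cc}$. We choose $c$ so small that each of these factors is at most $L^{0.001}$, and we take $n$ to be large. The estimates written with $O$ and $o$ are uniform in $\rho$.

We will see that $F$ is approximated by a Hermite polynomial, as it is in Kerov's central limit theorem \cite{IO}. These polynomials are
\[ H_i(\xi)=\sum_l\frac{(-1)^l\,i!}{2^l\,l!\,(i-2l)!}\,\xi^{i-2l}, \]
and they satisfy $H_i'=iH_{i-1}$ and $\xi H_i=H_{i+1}+iH_{i-1}$. Let $\theta$ be the largest root of $H_\alpha$, so $0\le\theta\le2\sqrt\alpha$. By interlacing, $H_i(\theta)>0$ for $i<\alpha$. The recurrence then gives $\theta H_i(\theta)\ge H_{i-1}(\theta)$ for $1\le i<\alpha$. Hence
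\begin{equation}\label{e:hermite}
H_i(\theta)\approx1\qquad(0\le i<\alpha).
\end{equation}

\subsection{A family of partitions}

Let $N=L^{0.96}$ and $D=\lfloor L^{0.97}\rfloor$. In the notation of Proposition~\ref{p:switch}, the quantities $15^k$, $(4T/D)^k$ and $2^kK$ are all $\lesssim1$. So the proposition applies and gives a set $S\subseteq[D,T]$, where $T\le L^{0.975}$ and $d=|S|\le L^{0.005}$.

Let $q=\lfloor\sqrt n\rfloor$. For integers $z\in[L/2,2L]$ and $y\in[L^{0.9},2L^{0.9}]$, define a partition of $n$ as follows.
\begin{enumerate}
\item The first row has length $z$.
\item The next $d$ rows have their beads at the positions in $S$.
\item Row $d+2$ has length $y$.
\item The first column has length $\lfloor L\rfloor$ if $t=2$, and $2q$ if $t=3$.
\item The remaining boxes form the \emph{body}. They fill columns $2,\ldots,q+1$ row by row, starting in row $d+3$.
\end{enumerate}
The body has $n-O(L)$ boxes and occupies at most $q+3$ rows. Thus we do obtain a partition, and its beads in $[D,T]$ are exactly those in $S$.

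The body differs from the $q\times q$ square in $O(L)$ boxes, each of content $O(L^{3/4})$. Over the square, the contents sum to $0$ and their squares sum to $q^2(q^2-1)/6$. As $n^2=L^3$, we get
\begin{equation}\label{e:body}
\sum_{\text{body}}c=O(L^{7/4}),\qquad\sum_{\text{body}}c^2=\frac{L^3}{6}+O(L^{5/2}).
\end{equation}
By Example~\ref{e:small}, $\Sigma_2=2\sum c$ and $\Sigma_3=3\sum c^2-3\binom n2$. For both values of $t$, it follows that
\[ \Sigma_t=z^t+y^t-L^t+E+o(L^{0.9t}). \]
Here $E$ is the contribution of the rows in (2). It is independent of $z$ and $y$, and $E=O(dT^t)=O(L^{t-0.04})$.

We now fix $z$ to be an integer nearest to $(L^t-E-2L^{0.9t})^{1/t}$, and denote the resulting partition by $\lambda(y)$. Then $z=L(1+O(L^{-0.04}))$ and
\[ \Sigma_t(\lambda(y))=y^t-(2+o(1))L^{0.9t}. \]
As $y$ runs through its range, $\Sigma_t(\lambda(y))/\sqrt v$ goes from below $-L^{0.1}$ to above $L^{0.1}$. The partition $\lambda(y+1)$ is obtained from $\lambda(y)$ by moving one box from the body to row $d+2$, so
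\begin{equation}\label{e:step}
|M_j(\lambda(y+1))-M_j(\lambda(y))|\le2(2L^{0.9})^j\le N^j\qquad(j\ge1).
\end{equation}
In particular, $\Sigma_t(\lambda(y))/\sqrt v$ moves in steps of size $O(L^{-1/2})$. Put $\eta=L^{-0.02}$. We can therefore choose $y_-<y_+$ such that
\begin{equation}\label{e:ends}
\Sigma_t(\lambda(y_\pm))/\sqrt v=\theta\pm\eta+O(L^{-1/2}),
\end{equation}
and such that $\Sigma_t(\lambda(y))/\sqrt v=\theta+O(\eta)$ for all $y_-\le y\le y_+$.

\begin{definition}
For $y_-\le y\le y_+$, let $\mathcal B(y)$ be the set of real vectors $\beta=(n,\beta_1,\ldots,\beta_k)$ such that $|\beta_j-M_j(\lambda(y))|\le N^j$ for $1\le j\le k$.
\end{definition}

By Proposition~\ref{p:switch}, every integer point of $\mathcal B(y)$ is the moment vector of a partition of $n$.

\subsection{The size of $F$ and its derivatives}

In this subsection, all polynomials are evaluated at a point $\beta\in\mathcal B(y)$. We write $\tau\subseteq\rho$ if the parts of $\tau$ form a sub-multiset of the parts of $\rho$. Give each part equal to $t$ the \emph{excess} $\frac12$, and each smaller part the excess $1$. Let $\e(\tau)$ be the total excess of $\tau$, and put $w(\tau)=k(\tau)+\e(\tau)$.

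\begin{lemma}\label{l:cumulants}
Let $\xi=\kappa_t/\sqrt v$.
\begin{enumerate}
\item We have $\xi=\Sigma_t(\lambda(y))/\sqrt v+O(L^{-1/2})$.
\item If $t=3$, then $\kappa_2=L^2(1+O(L^{-0.04}))$.
\item If $\alpha\ge2$, then $\kappa_{(t,t)}=-v(1+O(L^{-0.04}))$.
\item For nonempty $\tau\subseteq\rho$ and $j\ge1$,
\[ |\kappa_\tau|\le(2s)^{C|\tau|}L^{k(\tau)+1},\qquad|\partial\kappa_\tau/\partial x_j|\le(2s)^{C|\tau|}L^{k(\tau)-j}. \]
\end{enumerate}
\end{lemma}

\begin{proof}
By Example~\ref{e:small}, $\kappa_t=F_t$ varies by $O(N^{t-1})$ on $\mathcal B(y)$. This gives (1). For (2), the first row contributes $z^2+O(L)$ to $\kappa_2$, and everything else contributes $O(L^{1.96})$.

Next we claim that
\begin{equation}\label{e:beta}
\beta_0=L^{3/2},\qquad|\beta_j|\le(CL)^{j+1}\quad(1\le j\le k).
\end{equation}
The first row and column satisfy this bound. Rows $2,\ldots,d+2$ contribute at most $(d+1)(2T)^{j+1}$. The body contributes $O(L^{7/4})$ when $j=1$, and at most $n(C\sqrt n)^j\le(CL)^{j+1}$ when $j\ge2$. This proves \eqref{e:beta}.

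Thus a monomial of degree $e$ with $f$ factors is at most $C^eL^{e-f/2}$ in absolute value. If $e\le k(\tau)+2$ and $f\ge2$, this is at most $C^eL^{k(\tau)+1}$. The same bound for $f\le1$ follows directly from \eqref{e:beta}. Now (4) follows from Proposition~\ref{p:degree}, since $\partial\kappa_\tau/\partial x_j$ has degree at most $k(\tau)-j$.

For (3), first let $t=2$. Then $\kappa_{(2,2)}=4n(n-1)-12(2\beta_2+\beta_1)$, and $2M_2+M_1=\sum c^2$. The first row, the first column and the body contribute $\frac13L^3$, $\frac13L^3$ and $\frac16L^3$ to this sum, with total error $O(L^{2.96})$. Hence $\kappa_{(2,2)}=-6L^3+O(L^{2.96})$.

Now let $t=3$. The coefficient of $x_4$ in $\kappa_{(3,3)}$ is $-9\cdot5!$, and $\beta_4=z^5/5!+O(L^{4.96})$. Every other monomial of degree at most $6$ is $O(L^{9/2})$ by \eqref{e:beta}. Hence $\kappa_{(3,3)}=-9L^5+O(L^{4.96})$.
\end{proof}

\begin{proposition}\label{p:hermite}
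Suppose that $\tau\subseteq\rho$ has $i$ parts equal to $t$ and $h$ smaller parts. Then
\[ F_\tau=v^{i/2}L^{2h}\big(H_i(\xi)+O^*(L^{-0.04})\big). \]
In particular, $F_\tau\lesssim L^{w(\tau)}$, and $F_\tau\approx L^{w(\tau)}$ if $i<\alpha$.
\end{proposition}

\begin{proof}
Observe that $v^{i/2}L^{2h}\approx L^{w(\tau)}$. Expand $F_\tau$ by \eqref{e:cumulant}. By Lemma~\ref{l:cumulants}, a block of type $\omega$ contributes at most $(2s)^{C|\omega|}L^{w(\omega)}$. If $\omega$ has at least two parts and $\omega\ne(t,t)$, then $\e(\omega)\ge\frac32$, and Lemma~\ref{l:cumulants}(4) saves a further factor $L^{-1/2}$. There are at most $s^s$ set partitions, so those having such a block contribute $O^*(L^{w(\tau)-1/2})$ in total.

The remaining set partitions contribute
\[ \kappa_2^{\,h}\sum_l\frac{i!}{2^l\,l!\,(i-2l)!}\,\kappa_{(t,t)}^{\,l}\,\kappa_t^{\,i-2l}. \]
The formula now follows from Lemma~\ref{l:cumulants}. The last claim follows from \eqref{e:hermite}, because $\xi=\theta+O(\eta)$.
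\end{proof}

Let $m=\len(\rho)$ and $W=w(\rho)$. For $1\le i\le m$, put
\[ \rho^{(i)}=(\rho_1,\ldots,\rho_i),\qquad j_i=k(\rho^{(i)}),\qquad W_i=W-w(\rho^{(i)}). \]
Note that $j_m=k$ and $W_m=0$.

\begin{proposition}\label{p:derivative}
For $1\le j\le k$ we have $\partial F/\partial x_j\lesssim L^{W-j-1/2}$. For $1\le i\le m$ we have $\partial F/\partial x_{j_i}\approx L^{W_i}$.
\end{proposition}

\begin{proof}
Differentiating \eqref{e:cumulant} gives
\[ \frac{\partial F}{\partial x_j}=\sum_{B}\frac{\partial\kappa_{\rho_B}}{\partial x_j}\,F_{\rho_{[m]\setminus B}}, \]
where $B$ runs over the subsets of $[m]$ with $k(\rho_B)\ge j$. By Lemma~\ref{l:cumulants}(4) and Proposition~\ref{p:hermite}, the term indexed by $B$ is $O^*(L^{W-j-\e(\rho_B)})$. This proves the first claim.

Now let $j=j_i$. The partition $\rho^{(i)}$ consists of the $i$ largest parts of $\rho$, and these are also the parts of least excess. Hence if $\rho_B\ne\rho^{(i)}$, then $|B|>i$ and $\e(\rho_B)\ge\e(\rho^{(i)})+\frac12$. These terms contribute $O^*(L^{W_i-1/2})$. There are between $1$ and $2^m$ terms with $\rho_B=\rho^{(i)}$, and each equals $\Gamma_{\rho^{(i)}}F_\tau$ for $\tau=(\rho_{i+1},\ldots,\rho_m)$. Since $\tau$ has fewer than $\alpha$ parts equal to $t$, we have $F_\tau\approx L^{W_i}$.
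\end{proof}

\subsection{From a change of sign to a zero}

\begin{proof}[Proof of Theorem~\ref{t:main}]
By \eqref{e:ends} and Proposition~\ref{p:hermite},
\[ \Sigma_\rho(\lambda(y_\pm))=v^{\alpha/2}L^{2(m-\alpha)}\big(\pm\alpha H_{\alpha-1}(\theta)\,L^{-0.02}+O^*(L^{-0.04})\big). \]
These two numbers have opposite signs by \eqref{e:hermite}. So there is $y$ with $y_-\le y<y_+$ and $\Sigma_\rho(\lambda(y))\le0\le\Sigma_\rho(\lambda(y+1))$. By \eqref{e:step}, the segment joining the two moment vectors lies in $\mathcal B(y)$. The mean value theorem and Proposition~\ref{p:derivative} give
\[ \Sigma_\rho(\lambda(y))\lesssim\sum_{j=1}^kL^{W-j-1/2}L^{0.9j}\lesssim L^{W-0.6}. \]

Start with the moment vector $\beta$ of $\lambda(y)$. Change each of $\beta_1,\ldots,\beta_k$ by less than $Q$, so that $\beta_j\equiv\beta_j^*\pmod Q$ with $\beta_j^*$ as in Corollary~\ref{c:congruence}. Since $Q\lesssim1$, we still have $F(\beta)\lesssim L^{W-0.6}$.

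We now adjust the coordinates $j_1,\ldots,j_m$ in turn. We claim that just before step $i$,
\begin{equation}\label{e:invariant}
F(\beta)\lesssim L^{W_i+0.95j_i}.
\end{equation}
For $i=1$, we have $W_1=W-t+\frac12$ and $j_1=t-1$. So \eqref{e:invariant} follows from $t-1.1\le0.95(t-1)$, which holds for $t=2,3$.

Assume \eqref{e:invariant}. So far, coordinate $j_i$ has moved by less than $Q$. It can therefore move by $\frac12L^{0.96j_i}$ in either direction without leaving $\mathcal B(y)$. Along this segment $\partial F/\partial x_{j_i}\approx L^{W_i}$, so $F$ is monotone and has a real zero on the segment.

Suppose $i<m$. Move coordinate $j_i$ by a multiple of $Q$ to a point of the segment within $Q$ of this zero. Afterwards $F(\beta)\lesssim L^{W_i}$, with an implied constant that depends only on Proposition~\ref{p:derivative} and the bound on $Q$, and not on $i$. The difference $W_i-W_{i+1}$ is $\frac52$, $2$ or $\frac32$. In these cases $j_{i+1}$ is at least $4$, $3$ or $2$ respectively. Hence \eqref{e:invariant} holds for $i+1$.

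Suppose $i=m$. The current vector $\beta$ is an integer point of $\mathcal B(y)$, so it is the moment vector of a partition of $n$. By Corollary~\ref{c:congruence}, $\Gamma$ divides $F(\beta)$. Since $\partial F/\partial x_k=\Gamma$, the zero on the last segment is obtained by subtracting the integer $F(\beta)/\Gamma$ from $\beta_k$. It is again an integer point of $\mathcal B(y)$. Thus it is the moment vector of a partition $\mu$ of $n$, and $\chi^\mu(\sigma)=0$.
\end{proof}

\section{Elements of odd order}\label{s:odd}

\subsection{Gaps between the sizes of $3$-cores}

Theorem~\ref{t:main} applies to products of few $3$-cycles, and Lemma~\ref{l:known}(1) applies to products of many. For almost all $n$ the two ranges overlap. Let $\mathcal N$ be the set of positive integers all of whose prime factors are congruent to $1$ modulo $9$. We use the following case of a theorem of Matom\"aki and Radziwi\l\l\ on gaps in multiplicative sets.

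\begin{theorem}\cite[Corollary 1.2]{MR}\label{t:mr}
Let $\delta>0$ and $X,h\ge2$. The number of integers $x\in[X,2X]$ for which $(x,\,x+h(\log X)^{5/6}]$ contains no element of $\mathcal N$ is $O_\delta(Xh^{-1/2+\delta})$.
\end{theorem}

We claim no novelty for the next lemma. To our recollection, this way of producing $3$-cores has already been used to bound the number of columns without zeros.

\begin{lemma}\label{l:gap}
For all but $O(X(\log X)^{-1/15})$ integers $n\in[X,2X]$, some partition of $n$ has $3$-weight less than $(\log X)^{41/42}$.
\end{lemma}

\begin{proof}
Put $H=(\log X)^{41/42}$. Choose $g\in\{1,4,7\}$ with $g\equiv3n+1\pmod9$, and let $x=\lfloor(3n+1)/g-H\rfloor$. Each $x$ arises from $O(1)$ values of $n$. We apply Theorem~\ref{t:mr} on a bounded number of dyadic ranges, with $h$ of order $(\log X)^{1/7}$. Outside an exceptional set of the stated size, there is $r\in\mathcal N\cap(x,x+H]$.

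The integer $gr$ is a norm from the Eisenstein integers and is prime to $3$. The six units of this ring represent all the invertible classes modulo $3$. So $gr=u^2+uv+v^2$ with $u\equiv0$ and $v\equiv1\pmod3$. By Example~\ref{e:sizes}, there is a $3$-core of size $(gr-1)/3$. The number $w=(3n+1-gr)/9$ is an integer with $0\le w\le7(H+1)/9<H$. Adding $3w$ boxes to the first row of the core gives the required partition.
\end{proof}

\subsection{The classification for almost all $n$}

\begin{theorem}\label{t:odd}
For all but $O(X(\log X)^{-1/15})$ integers $n\le X$, the identity is the only non-vanishing element of odd order in $S_n$ or in $A_n$.
\end{theorem}

\begin{proof}
By summing over dyadic ranges, it suffices to treat $n\in[X,2X]$ for large $X$, with $n$ outside the exceptional set of Lemma~\ref{l:gap}. By Lemma~\ref{l:known}, we need only show that a product of $a\ge1$ disjoint $3$-cycles is vanishing in $S_n$. If $a\ge(\log X)^{41/42}$, this follows from Lemma~\ref{l:gap} and Lemma~\ref{l:known}(1). Otherwise $3a\le c\log n/\log\log n$, and it follows from Theorem~\ref{t:main}.
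\end{proof}

\begin{remark}\label{r:limits}
The bound on the support in Theorem~\ref{t:main} is imposed by the modulus $Q$. We have $\log Q\asymp s\log s$, and the proof must reach a prescribed residue of $M_1$ modulo $Q$, while $|M_1|\le n^2$. Our argument therefore does not decide the cycle types $(3^a,2^b,1^{n-3a-2b})$ whose support is larger than this bound but to which Lemma~\ref{l:known} does not apply. In particular, we do not know whether the exceptional set in Theorem~\ref{t:odd} is finite.
\end{remark}

\end{document}
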